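\documentclass[reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\reg}{\operatorname{reg}}
\newcommand{\pdim}{\operatorname{pd}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\widetilde{H}}

\begin{document}

\title{A classification of the Betti splittings of edge ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

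\begin{abstract}
We determine all Betti splittings of edge ideals. A partition of the edges of a
graph $G$ into subgraphs $G_1$ and $G_2$ gives a Betti splitting if and only if
every induced cycle of length at least four in the complement of $G_1$ or of $G_2$
is a cycle in the complement of $G$. The condition is independent of the field and
can be tested in polynomial time. When it fails, we find the sharp range of degrees
in which the splitting formula still holds. In particular, we characterize the
edges of an arbitrary graph for which the formula of H\`a and Van Tuyl is valid.
We also show that recognizing Betti splittings of square-free cubic monomial ideals
is coNP-hard, even when a single generator or a single variable is split off.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$ and a polynomial ring $R=k[x_1,\ldots,x_n]$. The {\it graded Betti
numbers} $\beta_{i,j}(I)=\dim_k\Tor_i^R(I,k)_j$ of a homogeneous ideal $I$ record
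the ranks and shifts in its minimal free resolution. For a monomial ideal, one can
try to compute them by dividing the set $\G(I)$ of minimal generators into two
parts. If the parts generate $J$ and $K$, the desired formula is
\begin{equation}\label{split}
\beta_{i,j}(I)=\beta_{i,j}(J)+\beta_{i,j}(K)+\beta_{i-1,j}(J\cap K),
\end{equation}
where $\beta_{-1,j}=0$. Eliahou and Kervaire \cite{EK}, and Fatabbi \cite{Fa} in the
graded case, proved this formula when there exists a so-called splitting function.
Following Francisco, H\`a and Van Tuyl \cite{FHV}, we call $I=J+K$ a {\it Betti
splitting} whenever (\ref{split}) holds for all $i,j\geq0$.

We are mainly concerned with the {\it edge ideal}
$\I(G)=(uv \mid uv\in E_G)$ of a simple graph $G$ on $V=\{x_1,\ldots,x_n\}$.
Splittings were brought to this setting by H\`a and Van Tuyl \cite{HV}, whose main
theorem treats two partitions of $E_G$. The first separates one edge $e=uv$ from the
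others. Writing $N(x)$ for the set of neighbors of $x$, put
\[
N_e=N(u)\cup N(v),\qquad m=|N_e|-2,\qquad H=G\setminus N_e.
\]
Then (\ref{split}) takes the form
\begin{equation}\label{edgeformula}
\beta_{i,j}(\I(G))=\beta_{i,j}(\I(G\setminus e))+
\sum_{l=0}^{i}\binom{m}{l}\beta_{i-l,j-2-l}(R/\I(H)).
\end{equation}
They proved (\ref{edgeformula}) when $N(u)\subseteq N(v)\cup\{v\}$ or
$N(v)\subseteq N(u)\cup\{u\}$, and showed that no other edge has a splitting
function. The second partition separates the edges at one vertex from the others,
and they showed that it always satisfies (\ref{split}).

Further sufficient conditions have been found since. One has a Betti splitting if
$J$ and $K$ have linear resolutions \cite[Corollary 2.4]{FHV} or, more generally, are
componentwise linear \cite{B}. The same is true if $J$ has a linear resolution and
$\G(J)$ consists of the generators divisible by a given variable
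\cite[Corollary 2.7]{FHV}. The closest result to ours is due to Nguyen and Vu
\cite[Theorem 5.5]{NV}. They proved that an edge gives a Betti splitting if $G$ is
weakly chordal and the ends of the edge form a two-pair of the complement $G^c$
(see Section 2 for these terms).

Our main result is a necessary and sufficient condition, valid for every graph and
every partition of its edges. A {\it minimal cycle} is an induced cycle of length at
least four. Given subgraphs $G_1,G_2,\ldots$ of $G$ on the vertex set $V$, an
{\it obstruction} is a pair $(s,C)$, where $C$ is a minimal cycle of $G_s^c$ and at
least one edge of $C$ belongs to $G$. Its {\it length} is the length of $C$.

\begin{theorem}[Theorem \ref{classification} and Example \ref{sharp}]\label{intro1}
Let $E_G$ be the disjoint union of $E_{G_1}$ and $E_{G_2}$, and set $I=\I(G)$,
$J=\I(G_1)$ and $K=\I(G_2)$.
\begin{enumerate}
\item[$(i)$] $I=J+K$ is a Betti splitting if and only if there is no obstruction.
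\item[$(ii)$] If the shortest obstruction has length $\ell$, then $(\ref{split})$
holds for every $(i,j)$ outside the range
\begin{equation}\label{range}
\max\{i+2,\ell\}\leq j\leq 2i+6-\ell.
\end{equation}
At $(i,j)=(\ell-3,\ell)$, the right side of $(\ref{split})$ exceeds the left side by
the number of obstructions of length $\ell$.
\item[$(iii)$] For every $\ell\geq4$ and every $(i,j)$ in the range $(\ref{range})$,
there is a partition as in $(ii)$ for which $(\ref{split})$ fails at $(i,j)$.
\end{enumerate}
\end{theorem}

Thus the Betti splittings of an edge ideal do not depend on $k$, although its Betti
numbers may \cite{K}. They can be recognized in polynomial time, and the
classification extends to all quadratic monomial ideals (Remark \ref{quadratic}).
The proof also shows exactly when the multigraded Betti numbers of a subgraph, not
necessarily induced, are bounded by those of $G$ (Corollary \ref{monotone}).
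Fr\"oberg's theorem \cite{Fr} is the case in which $G$ is complete.

For the two kinds of partition studied in \cite{HV}, we obtain the following.

\begin{theorem}\label{intro2}
Let $G$ be any simple graph.
\begin{enumerate}
\item[$(i)$] {\rm (Theorem \ref{edges})} An edge $e=uv$ satisfies
$(\ref{edgeformula})$ for all $i,j$ if and only if $N_e$ has a partition $A\cup B$,
with $u\in A$ and $v\in B$, such that every vertex of $A$ is adjacent to every vertex
of $B$.
\item[$(ii)$] {\rm (Theorem \ref{vertices})} The edges meeting a set $S\subseteq V$
and the edges of $G\setminus S$ give a Betti splitting if and only if no edge of
$G\setminus S$ has its ends joined by an induced path of $G^c$ with at least two
inner vertices, all of them in $S$.
\end{enumerate}
\end{theorem}

The main theorem of \cite{HV} corresponds to $\min\{|A|,|B|\}=1$ in $(i)$ and to
$|S|=1$ in $(ii)$. Part $(i)$ removes the hypothesis of weak chordality from the
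result of Nguyen and Vu and supplies the converse. It also implies that
(\ref{edgeformula}) can be iterated until no edge is left only for weakly chordal
graphs (Corollary \ref{recursion}).

It is natural to ask for a similar classification for all square-free monomial
ideals, which are treated in \cite{HV} as facet ideals. In the last section we show
that, unless $\mathrm{P}=\mathrm{NP}$, no efficiently testable criterion exists even
in degree three.

\begin{theorem}[Theorem \ref{hard}]\label{intro3}
Over any field, it is coNP-hard to decide whether a partition of the generators of a
square-free cubic monomial ideal is a Betti splitting. This remains true if one part
is a single generator, and also if one part consists of the generators divisible by
a given variable.
\end{theorem}

By contrast, the existence of a splitting function can be decided in polynomial time
for every monomial ideal (Proposition \ref{greedy}).

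\section{Preliminaries}

This section fixes our notation and translates (\ref{split}) into a statement about
simplicial homology. The material is standard.

\subsection{Graphs and simplicial complexes}
All graphs are finite and simple. We write $G[W]$ for the subgraph induced on $W$,
$G\setminus S$ for $G[V\setminus S]$, and $G\setminus e$ for the graph obtained by
deleting the edge $e$ and keeping its ends. Two non-adjacent vertices form a
{\it two-pair} if every induced path between them has exactly two edges; this
includes the case in which there is no such path. A graph is {\it weakly chordal} if
neither it nor its complement has an induced cycle of length at least five.

We identify subsets of $V$ with square-free monomials and with their multidegrees.
All our ideals are generated in degrees at least two. For a square-free monomial
ideal $I$, the {\it Stanley-Reisner complex} $\Delta(I)$ consists of the subsets of
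$V$ that do not lie in $I$. The faces of $\Delta(G):=\Delta(\I(G))$ are the cliques
of $G^c$. For a complex $\Delta$, we write $\Delta[W]$ for its restriction to $W$,
and $\Delta\setminus x$ and $\lk_\Delta x$ for the deletion and the link of a vertex
$x$. The cone with apex $x$ over a complex or a chain $\zeta$ is denoted by
$x*\zeta$.

Homology is reduced and has coefficients in $k$. The complex $\{\emptyset\}$ has
dimension $-1$, and $\HH_{-1}(\{\emptyset\})=k$. Cones are acyclic, so the
Mayer-Vietoris sequence of $\Delta=(\Delta\setminus x)\cup(x*\lk_\Delta x)$ reads
\begin{equation}\label{link}
\cdots\to\HH_d(\Delta\setminus x)\to\HH_d(\Delta)\to\HH_{d-1}(\lk_\Delta x)
\to\HH_{d-1}(\Delta\setminus x)\to\cdots.
\end{equation}
It is natural with respect to inclusions of complexes containing $x$.

\subsection{Hochster's formula and Betti splittings}

\begin{theorem}[Hochster \cite{Ho}]\label{hochster}
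Let $I$ be a square-free monomial ideal. Then $\Tor_i(I,k)$ is concentrated in the
multidegrees $\emptyset\neq W\subseteq V$, and $\Tor_i(I,k)_W$ is dual to
$\HH_{|W|-i-2}(\Delta(I)[W])$. If $J\subseteq I$ is also square-free, then the map
$\Tor_i(J,k)_W\to\Tor_i(I,k)_W$ is dual to the map induced by
$\Delta(I)[W]\subseteq\Delta(J)[W]$.
\end{theorem}

The last assertion comes from the usual proof. The degree $W$ part of the Koszul
complex of $R/I$ is a shift of the augmented cochain complex of $\Delta(I)[W]$, and
the surjection $R/J\to R/I$ acts on it by restriction of cochains.

For square-free monomial ideals $I_1,\ldots,I_r\subseteq I$, set
\[
\kappa_{i,j}=\dim_k\ker\Big(\bigoplus_{s=1}^r\Tor_i(I_s,k)_j\to\Tor_i(I,k)_j\Big).
\]
For $W\neq\emptyset$, the inclusions of complexes induce maps
\[
\theta_{d,W}:\HH_d(\Delta(I)[W])\longrightarrow
\bigoplus_{s=1}^r\HH_d(\Delta(I_s)[W]),
\]
and Theorem \ref{hochster} gives
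\begin{equation}\label{kappa}
\kappa_{i,j}=\sum_{|W|=j}\dim_k\coker\theta_{j-i-2,W}.
\end{equation}

Now let $r=2$, $I_1=J$ and $I_2=K$, where $\G(I)$ is the disjoint union of $\G(J)$
and $\G(K)$. The long exact sequence of $\Tor$ associated to
$0\to J\cap K\to J\oplus K\to I\to0$ yields
\begin{equation}\label{defect}
\beta_{i,j}(J)+\beta_{i,j}(K)+\beta_{i-1,j}(J\cap K)-\beta_{i,j}(I)
=\kappa_{i,j}+\kappa_{i-1,j}.
\end{equation}
This identity also underlies the partial Betti splittings of Jayanthan, Sivakumar
and Van Tuyl \cite{JSV}. Together with (\ref{kappa}), it gives the following form of
\cite[Proposition 2.1]{FHV}.

\begin{lemma}\label{criterion}
The following are equivalent:
\begin{enumerate}
\item[$(a)$] $I=J+K$ is a Betti splitting;
\item[$(b)$] the inclusions of $J\cap K$ in $J$ and in $K$ induce zero on every
$\Tor_i(-,k)$;
\item[$(c)$] $\theta_{d,W}$ is surjective for all $d$ and all $W\neq\emptyset$.
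\end{enumerate}
\end{lemma}

\section{Splitting Subgraphs}

We now prove Theorem \ref{intro1}. The plan is to write each homology class of
$\Delta(G_s)[W]$ as a sum of classes carried by small sets of vertices. On such a
set, every edge of $G_s^c$ will turn out to lie on a minimal cycle. If there is no
obstruction, then $G$ and $G_s$ agree on the set, and the class lifts to
$\Delta(G)$.

\begin{definition}
A set $U$ is {\it $d$-primitive} for a complex $\Delta$ if $\HH_d(\Delta[U])$ is not
the sum of the images of the groups $\HH_d(\Delta[U'])$ with $U'\subsetneq U$.
\end{definition}

A $d$-primitive set $U$ has $\HH_d(\Delta[U])\neq0$. By induction on $|W|$, the group
$\HH_d(\Delta[W])$ is the sum of the images of $\HH_d(\Delta[U])$ over the
$d$-primitive sets $U\subseteq W$. Since $\HH_0$ is spanned by differences of
vertices, a $0$-primitive set has two elements.

The first lemma is the familiar description of two-pairs by separating sets.

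\begin{lemma}\label{separate}
Let $uv$ be an edge of a graph $\Gamma$, and let $Z$ be the set of common neighbors
of $u$ and $v$. Then $uv$ lies on no minimal cycle of $\Gamma$ if and only if the
vertices outside $Z$ have a partition $A\cup B$, with $u\in A$ and $v\in B$, such
that $uv$ is the only edge between $A$ and $B$.
\end{lemma}

\begin{proof}
Let $\Gamma'$ be obtained from $\Gamma$ by deleting $Z$ and the edge $uv$. The
partition exists exactly when $\Gamma'$ has no path from $u$ to $v$. A minimal cycle
through $uv$ contains no triangle, so it avoids $Z$ and provides such a path.
Conversely, a shortest such path is induced in $\Gamma'$ and has at least three
edges. Adding $uv$ to it gives a minimal cycle of $\Gamma$.
\end{proof}

The next lemma is the key step. Its proof combines two known reductions for
independence complexes, the Mayer-Vietoris splitting of Adamaszek
\cite[Theorem 4.1]{A} and the fold lemma of Engstr\"om \cite{E}. We include the
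short arguments for both.

\begin{lemma}\label{key}
If $U$ is $d$-primitive for $\Delta=\Delta(G)$, then every edge of $G^c[U]$ lies on
a minimal cycle of $G^c[U]$.
\end{lemma}

\begin{proof}
Suppose that the edge $uv$ lies on no such cycle. Write $U=A\cup B\cup Z$ as in
Lemma \ref{separate}, applied to $G^c[U]$, and set
\[
X=\Delta[A\cup Z\cup\{v\}],\qquad Y=\Delta[B\cup Z\cup\{u\}].
\]
A clique of $G^c[U]$ that meets both $A$ and $B$ is contained in $Z\cup\{u,v\}$.
Hence $\Delta[U]=X\cup Y$. The intersection $X\cap Y=\Delta[Z\cup\{u,v\}]$ is a cone,
so $\HH_d(X)\oplus\HH_d(Y)\to\HH_d(\Delta[U])$ is surjective.

The link of $v$ in $X$ is $\Delta[Z\cup\{u\}]$, which is a cone with apex $u$. By
(\ref{link}), the map $\HH_d(\Delta[A\cup Z])\to\HH_d(X)$ is surjective. By symmetry,
so is $\HH_d(\Delta[B\cup Z])\to\HH_d(Y)$. Both $A\cup Z$ and $B\cup Z$ are proper
subsets of $U$, so $U$ is not $d$-primitive.
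\end{proof}

To find the range (\ref{range}) we also need to count vertices. For $Z=\emptyset$,
the following is the well-known bound $j\leq2i+2$ for the nonzero Betti numbers of
an edge ideal (see \cite{K}).

\begin{lemma}\label{count}
Let $\Delta=\Delta(G)$ and $Z\subseteq U\subseteq V$. If $\HH_d(\Delta[U])\neq0$,
then
\[
|U\setminus Z|\geq2(d-\dim\Delta[Z]).
\]
\end{lemma}

\begin{proof}
We argue by induction on $|U|$. If $U=\emptyset$, then $d=-1$ and both sides vanish.
Otherwise choose $x\in U$, taking $x\in Z$ if $Z\neq\emptyset$. The link of $x$ in
$\Delta[U]$ is $\Delta[U']$, where $U'=U\setminus(N(x)\cup\{x\})$.

If $\HH_d(\Delta[U\setminus\{x\}])\neq0$, then the claim follows from the induction
hypothesis for $Z\setminus\{x\}\subseteq U\setminus\{x\}$. If not, (\ref{link}) shows
that $\HH_{d-1}(\Delta[U'])\neq0$. When $x\in Z$ we have
$\dim\Delta[Z\cap U']\leq\dim\Delta[Z]-1$, and the claim follows from the induction
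hypothesis for $Z\cap U'\subseteq U'$. When $Z=\emptyset$, induction gives
$|U'|\geq2d$. Since $\Delta[U]$ is not a cone, $x$ has a neighbor in $G[U]$. Hence
$|U|\geq|U'|+2\geq2(d+1)$.
\end{proof}

We can now locate the nonzero numbers $\kappa_{i,j}$. The subgraphs in the next
statement need not cover $G$.

\begin{theorem}\label{kernel}
Let $G_1,\ldots,G_r$ be pairwise edge-disjoint subgraphs of $G$ on the vertex set
$V$, and define $\kappa_{i,j}$ using $I=\I(G)$ and $I_s=\I(G_s)$. If there is no
obstruction, then $\kappa_{i,j}=0$ for all $i,j$. If the shortest obstruction has
length $\ell$, then
\begin{enumerate}
\item[$(i)$] $\kappa_{i,j}=0$ unless $i+3\leq j\leq2i+6-\ell$;
\item[$(ii)$] $\kappa_{\ell-3,\ell}$ is the number of obstructions of length $\ell$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\Delta=\Delta(G)$ and $\Delta_s=\Delta(G_s)$, and let $W\neq\emptyset$.

\smallskip\noindent
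{\it Claim.} If the summand $\HH_d(\Delta_s[W])$ is not contained in the image of
$\theta_{d,W}$, then $d\geq1$, and there is an obstruction $(s,C)$ with
$V_C\subseteq W$ and $|W|\geq|V_C|+2(d-1)$.
\smallskip

The summand is nonzero and $W\neq\emptyset$, so $d\geq0$. In particular,
$d$-primitive sets are nonempty. Consider a nonempty $U\subseteq W$ with
$G[U]=G_s[U]$. Then $\Delta[U]=\Delta_s[U]$. For $t\neq s$ the graph $G_t[U]$ has no
edges, so $\Delta_t[U]$ is a simplex. A cycle of $\Delta_s[U]$ is therefore a cycle
of $\Delta[W]$ that bounds in $\Delta_t[W]$ for all $t\neq s$. Thus its class in the
$s$th summand belongs to the image of $\theta_{d,W}$.

It follows that some $U\subseteq W$ is $d$-primitive for $\Delta_s$ and has
$G[U]\neq G_s[U]$. Choose an edge of $G[U]$ that is not in $G_s$. It is an edge of
$G_s^c[U]$, so by Lemma \ref{key} it lies on a minimal cycle $C$ of $G_s^c[U]$. Then
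$(s,C)$ is an obstruction. Since $|U|\geq4$, we have $d\neq0$. Finally,
$\dim\Delta_s[V_C]=1$, so Lemma \ref{count} gives $|U\setminus V_C|\geq2(d-1)$. This
proves the claim.

Suppose that $\kappa_{i,j}\neq0$. By (\ref{kappa}), the claim applies for some $s$
and some $W$ with $|W|=j$, where $d=j-i-2$. Hence an obstruction exists,
$j\geq i+3$, and $j\geq\ell+2(j-i-3)$. This proves the first assertion and $(i)$.

For $(ii)$, take $d=1$ and $|W|=\ell$. Let $T$ be the set of indices $s$ for which
$(s,G_s^c[W])$ is an obstruction. By the claim and the minimality of $\ell$, every
summand with $s\notin T$ lies in the image of $\theta_{1,W}$. So $\theta_{1,W}$ is
surjective if $T=\emptyset$. If $T\neq\emptyset$, then $G^c[W]$ is obtained from a
cycle by deleting at least one edge, and $\HH_1(\Delta[W])=0$. The summands with
$s\notin T$ then vanish, while those with $s\in T$ have dimension one. In both cases
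$\dim_k\coker\theta_{1,W}=|T|$. Summing over $W$ gives $(ii)$.
\end{proof}

\begin{theorem}\label{classification}
Let $E_G$ be the disjoint union of $E_{G_1}$ and $E_{G_2}$. Then
$\I(G)=\I(G_1)+\I(G_2)$ is a Betti splitting if and only if there is no obstruction.
If the shortest obstruction has length $\ell$, then $(\ref{split})$ holds outside the
range $(\ref{range})$, and at $(\ell-3,\ell)$ its right side exceeds its left side by
the number of obstructions of length $\ell$.
\end{theorem}

\begin{proof}
By (\ref{defect}), the two sides of (\ref{split}) differ by
$\kappa_{i,j}+\kappa_{i-1,j}$. We apply Theorem \ref{kernel} with $r=2$. If there is
no obstruction, the difference is always zero. Otherwise, note that
$i+3\leq j\leq2i+6-\ell$ forces $i\geq\ell-3$, and hence $j\geq\ell$. Thus each of
the conditions $\kappa_{i,j}\neq0$ and $\kappa_{i-1,j}\neq0$ implies (\ref{range}).
Moreover $\kappa_{\ell-4,\ell}=0$, so the difference at $(\ell-3,\ell)$ is
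$\kappa_{\ell-3,\ell}$. This is the number of obstructions of length $\ell$, which is
positive.
\end{proof}

The range (\ref{range}) cannot be reduced, even if $G_2$ has only one edge.

\begin{example}\label{sharp}
Let $\ell\geq4$ and $i+3\leq j\leq2i+6-\ell$, and put $d=j-i-2$. Let $\Gamma$ be the
$1$-skeleton of the $(d-1)$-fold suspension of an $\ell$-cycle $C$, together with
$2i+6-\ell-j$ isolated vertices. Then $\Gamma$ has $j$ vertices. Fix an edge $e$ of
$C$, and set
\[
G=(\Gamma\setminus e)^c,\qquad G_1=G\setminus e=\Gamma^c,\qquad E_{G_2}=\{e\}.
\]
The graph $G_2^c$ has no minimal cycle, because such a cycle has at least two pairs
of non-adjacent vertices. In $\Gamma$, each suspension vertex is adjacent to both
ends of $e$, so it lies on no minimal cycle through $e$. Hence $(1,C)$ is the only
obstruction.

Apart from the isolated points, $\Delta(G_1)$ is a $d$-sphere and $\Delta(G)$ is an
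iterated suspension of a path. Since $d\geq1$, the map $\theta_{d,V}$ is not
surjective, and $\kappa_{i,j}\neq0$. By (\ref{defect}), formula (\ref{split}) fails
at $(i,j)$ and at $(i+1,j)$. The remaining pairs in (\ref{range}) have the form
$(i,i+2)$ with $i+2\geq\ell$. For these, apply the construction to $(i-1,i+2)$.
\end{example}

\begin{remark}\label{quadratic}
By Lemma \ref{separate}, the absence of obstructions can be checked with one
connectivity test for each edge of $G$. Theorem \ref{classification} also covers
quadratic monomial ideals that are not square-free. Indeed, polarization replaces
each generator $x^2$ by $xx'$ for a new variable $x'$, and it preserves graded Betti
numbers \cite[Corollary 1.6.3]{HH}. It commutes with least common multiples, and
hence with the intersection $J\cap K$.
\end{remark}

Taking $r=1$ in Theorem \ref{kernel} extends the usual comparison between a graph and
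its induced subgraphs.

\begin{corollary}\label{monotone}
For a subgraph $G_1$ of $G$ on the vertex set $V$, the following are equivalent:
\begin{enumerate}
\item[$(a)$] every minimal cycle of $G_1^c$ is a cycle of $G^c$;
\item[$(b)$] $\Tor_i(\I(G_1),k)\to\Tor_i(\I(G),k)$ is injective for all $i$;
\item[$(c)$] $\beta_{i,W}(\I(G_1))\leq\beta_{i,W}(\I(G))$ for all $i$ and all
$W\subseteq V$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{kernel} shows that $(a)$ implies $(b)$, and $(b)$ implies $(c)$ because
the maps preserve multidegrees. If a minimal cycle with vertex set $W$ violates
$(a)$, then $\HH_1(\Delta(G_1)[W])=k$ and $\HH_1(\Delta(G)[W])=0$. So $(c)$ fails by
Theorem \ref{hochster}.
\end{proof}

\begin{remark}
Let $r=1$ and let $G$ be complete. Then every minimal cycle of $G_1^c$ gives an
obstruction, and $\kappa_{i,j}=\beta_{i,j}(\I(G_1))$ for $j\geq i+3$. In this case
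Theorem \ref{kernel} recovers three known results. The ideal $\I(G_1)$ has a linear
resolution exactly when $G_1^c$ has no minimal cycle \cite{Fr}. Otherwise its first
nonlinear syzygy occurs at step $\ell-3$ \cite{EGHP}, and
$\beta_{\ell-3,\ell}(\I(G_1))$ counts the shortest minimal cycles \cite{FG}.
\end{remark}

\section{Splitting Edges and Splitting Vertices}

We turn to the partitions considered in \cite{HV}. For an edge $e=uv$, we keep the
notation $N_e$, $m$ and $H$ of the introduction. For weakly chordal graphs, the
implications $(b)\Rightarrow(a)$ and $(b)\Rightarrow(c)$ below are due to Nguyen and
Vu \cite[Theorem 5.5 and Lemma 7.8]{NV}.

\begin{theorem}\label{edges}
For an edge $e=uv$ of any graph $G$, the following are equivalent:
\begin{enumerate}
\item[$(a)$] formula $(\ref{edgeformula})$ holds for all $i,j\geq0$;
\item[$(b)$] $u$ and $v$ form a two-pair of $G^c$;
\item[$(c)$] $N_e$ has a partition $A\cup B$, with $u\in A$ and $v\in B$, such that
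$ab\in E_G$ for all $a\in A$ and $b\in B$.
\end{enumerate}
If these conditions fail, let $\ell$ be the number of vertices on a shortest path
from $u$ to $v$ in $G^c[N_e]$. Then $(\ref{edgeformula})$ holds outside the range
$(\ref{range})$.
\end{theorem}

\begin{proof}
We first identify (\ref{edgeformula}) with (\ref{split}), as in
\cite[Section 3]{HV}. We have $\I(G\setminus e)\cap(uv)=uvL$, where
\[
L=\I(G\setminus e):uv=(x\mid x\in N_e\setminus\{u,v\})+\I(H).
\]
The minimal resolution of $R/L$ is the tensor product of that of $R/\I(H)$ with a
Koszul complex on $m$ other variables. Therefore
\[
\beta_{i,j}((uv))+\beta_{i-1,j}(uvL)=\beta_{i,j-2}(R/L)
=\sum_{l=0}^i\binom{m}{l}\beta_{i-l,j-2-l}(R/\I(H)).
\]
So (\ref{edgeformula}) is (\ref{split}) for $G_1=G\setminus e$ and $E_{G_2}=\{e\}$.

The graph $G_2^c$ has no minimal cycle, and $G_1^c$ is $G^c$ with the edge $uv$
added. The obstructions are thus the minimal cycles of $G_1^c$ through $uv$. They
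correspond to the induced paths from $u$ to $v$ in $G^c$ with at least three edges,
so Theorem \ref{classification} gives $(a)\Leftrightarrow(b)$. The common neighbors
of $u$ and $v$ in $G_1^c$ are the vertices outside $N_e$, so Lemma \ref{separate}
gives $(b)\Leftrightarrow(c)$. The proof of that lemma shows that $\ell$ is the
length of the shortest obstruction, and the last assertion follows from Theorem
\ref{classification}.
\end{proof}

\begin{corollary}
If $e$ satisfies the conditions of Theorem \ref{edges}, then
\begin{enumerate}
\item[$(i)$] $\reg(R/\I(G))=\max\{\reg(R/\I(G\setminus e)),\ \reg(R/\I(H))+1\}$;
\item[$(ii)$] $\pdim(R/\I(G))=\max\{\pdim(R/\I(G\setminus e)),\
\pdim(R/\I(H))+m+1\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
All terms of (\ref{edgeformula}) are nonnegative. Compare the largest values of
$j-i$, and of $i$, for which each side is nonzero.
\end{proof}

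\begin{example}
Suppose that $G$ has no triangles. The hypothesis of \cite{HV} then says that $u$ or
$v$ has degree one. Condition $(c)$ says only that every neighbor of $u$ is adjacent
to every neighbor of $v$. For instance, let $G$ be the cycle $(x_1x_2\cdots x_7x_1)$
with the chord $x_1x_4$. No edge satisfies the hypothesis of \cite{HV}, and $G$ is
not weakly chordal. The edge $e=x_2x_3$ satisfies $(c)$ with $A=\{x_2,x_4\}$ and
$B=\{x_1,x_3\}$. Here $m=2$ and $H$ is the path $x_5x_6x_7$, so
\[
\sum_{i,j}\big(\beta_{i,j}(\I(G))-\beta_{i,j}(\I(G\setminus e))\big)s^it^j
=t^2(1+st)^2(1+2st^2+s^2t^3).
\]
\end{example}

Formula (\ref{edgeformula}) computes the Betti numbers recursively for forests
\cite{HV}, for chordal graphs \cite{HV2} and, by the results of \cite{NV}, for weakly
chordal graphs. The necessity of condition $(b)$ shows that this list cannot be
extended.

\begin{corollary}\label{recursion}
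The edges of $G$ can all be deleted one at a time, with $(\ref{edgeformula})$ valid
for all $i,j$ at every step, if and only if $G$ is weakly chordal.
\end{corollary}

\begin{proof}
By Theorem \ref{edges}, the condition says that $G^c$ can be made complete by
repeatedly joining two-pairs. Spinrad and Sritharan \cite{SS} proved that a graph is
weakly chordal if and only if it is so after a two-pair is joined. Hayward, Ho\`ang
and Maffray \cite{HHM} proved that every weakly chordal graph that is not complete
has a two-pair. Since complete graphs are weakly chordal, the condition holds
exactly when $G^c$, or equivalently $G$, is weakly chordal.
\end{proof}

Next we replace the splitting vertex of \cite{HV} by an arbitrary set of vertices.

\begin{theorem}\label{vertices}
Let $S\subseteq V$, and let $J$ be generated by the edges of $G$ that meet $S$. Then
$\I(G)=J+\I(G\setminus S)$ is a Betti splitting if and only if no edge of
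$G\setminus S$ has its ends joined by an induced path of $G^c$ with at least two
inner vertices, all of them in $S$. In particular, it is a Betti splitting when $S$
is a clique of $G$.
\end{theorem}

\begin{proof}
Let $G_1$ consist of the edges that meet $S$, and $G_2$ of the others. In $G_2^c$,
each vertex of $S$ is adjacent to all other vertices. A minimal cycle of $G_2^c$
therefore avoids $S$ and contains no edge of $G$.

So every obstruction is a minimal cycle $C$ of $G_1^c$ through an edge $yz$ of
$G\setminus S$. The set $V\setminus S$ is a clique of $G_1^c$ and $C$ has no
triangle, so all vertices of $C$ other than $y$ and $z$ lie in $S$. Hence $G^c$ and
$G_1^c$ differ on $V_C$ only in the edge $yz$, and $C\setminus yz$ is a path as in
the statement. Conversely, adding $yz$ to such a path gives an obstruction. Now apply
Theorem \ref{classification}. If $S$ is a clique of $G$, then $G^c[S]$ has no edges
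and no such path exists.
\end{proof}

\section{Facet Ideals and Splitting Facets}

Ideals generated by square-free cubics are the facet ideals of pure two-dimensional
complexes. For these ideals, being a Betti splitting can depend on the field
\cite[Example 4.1]{FHV}. We show that the property is also hard to decide over each
fixed field. The reduction is from the directed Hamiltonian cycle problem, which is
NP-complete \cite{Ka}.

Let $D$ be a directed graph without loops on $\{1,\ldots,h\}$, where $h\geq3$. Let
$V_0$ consist of variables $a_p$ and $b_{p,t}$, for $1\leq p\leq h$ and
$t\in\mathbb{Z}/h\mathbb{Z}$. Define ideals $Q\subseteq P$ by
\begin{align*}
P&=(a_pb_{p,t}\mid 1\leq p\leq h,\ t\in\mathbb{Z}/h\mathbb{Z}),\\
Q&=(a_pb_{p,t}b_{q,t+1}\mid (p,q)\text{ is an arc of }D,\
t\in\mathbb{Z}/h\mathbb{Z}).
\end{align*}

\begin{lemma}\label{hamilton}
$(i)$ If $D$ has no Hamiltonian cycle, then $\Delta(P)[W_0]\subseteq\Delta(Q)[W_0]$
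induces zero in homology for every nonempty $W_0\subseteq V_0$.

$(ii)$ If $D$ has a Hamiltonian cycle, then there are a set $W_0\subseteq V_0$, a
cycle $\zeta$ of $\Delta(P)[W_0]$, and a facet $B$ of $\Delta(Q)[W_0]$ such that
$b_{1,0}\in B$ and $B$ has nonzero coefficient in $\zeta$. In particular, $\zeta$
does not bound in $\Delta(Q)[W_0]$.
\end{lemma}

\begin{proof}
$(i)$ Let $T$ be the set of $p$ for which $W_0$ meets
$\{a_p,b_{p,0},\ldots,b_{p,h-1}\}$. The complex $\Delta(P)[W_0]$ is the join of its
restrictions to these sets, for $p\in T$. If one factor is a simplex, then the join
is acyclic and we are done. Otherwise each factor is the disjoint union of the point
$a_p$ and a nonempty simplex, in which we choose a vertex $b_{p,t(p)}$. Put
$U=\{a_p,b_{p,t(p)}\mid p\in T\}$. The inclusion
$\Delta(P)[U]\subseteq\Delta(P)[W_0]$ is a join of homotopy equivalences, so it
suffices to show that $\Delta(Q)[U]$ is acyclic.

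Suppose that each $p\in T$ has an arc to some $q\in T$ with $t(q)=t(p)+1$. Following
such arcs, we find a directed cycle whose length is divisible by $h$. It must be
Hamiltonian, a contradiction. So some $p\in T$ has no such arc. Then $a_p$ divides no
generator of $Q$ supported on $U$, and $\Delta(Q)[U]$ is a cone with apex $a_p$.

$(ii)$ Let $p_0=1,p_1,\ldots,p_{h-1}$ be the vertices of a Hamiltonian cycle, in
order. Put $B=\{b_{p_t,t}\mid t\in\mathbb{Z}/h\mathbb{Z}\}$ and
$W_0=B\cup\{a_1,\ldots,a_h\}$. Then $\Delta(P)[W_0]$ is a join of $h$ two-point
complexes, so it is a sphere with $B$ as a facet. Let $\zeta$ be its fundamental
cycle. The set $B\cup\{a_{p_t}\}$ contains the generator
$a_{p_t}b_{p_t,t}b_{p_{t+1},t+1}$ of $Q$, so $B$ is also a facet of
$\Delta(Q)[W_0]$. A facet has coefficient zero in every boundary.
\end{proof}

Introduce six more variables $c,u,v,w,x,y$, write $z=b_{1,0}$, and set
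\[
K=(wuc,\ wvc,\ wvx,\ wxy,\ uyz)+xP+Q.
\]

\begin{theorem}\label{hard}
Over any field, the following are equivalent:
\begin{enumerate}
\item[$(a)$] $D$ has no Hamiltonian cycle;
\item[$(b)$] $xP+Q$ is a Betti splitting;
\item[$(c)$] $(uvw)+K$ is a Betti splitting.
\end{enumerate}
Consequently, recognizing Betti splittings of square-free cubic monomial ideals is
coNP-hard, both when one variable is split off and when one generator is split off.
\end{theorem}

\begin{proof}
The ideals in $(b)$ and $(c)$ are generated by square-free cubics and can be written
down in polynomial time. So the last assertion follows from the equivalence.

$(a)\Leftrightarrow(b)$. We have $xP\cap Q=xQ$. The map
$\Tor_i(xQ,k)\to\Tor_i(Q,k)$ is zero, since $x$ occurs in every multidegree of the
source and in none of the target. The map $\Tor_i(xQ,k)\to\Tor_i(xP,k)$ is a shift of
$\Tor_i(Q,k)\to\Tor_i(P,k)$. By Theorem \ref{hochster} and Lemma \ref{hamilton}, it
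vanishes for all $i$ exactly when $(a)$ holds. Now apply Lemma \ref{criterion}.

$(a)\Leftrightarrow(c)$. Put $F=uvw$, $J=(F)$ and $I=J+K$. We first reformulate $(c)$
in three steps.

\smallskip\noindent
{\it Step 1.} For nonempty $W\neq F$, the complex $\Delta(J)[W]$ is a cone. For $W=F$
it equals $\Delta(I)[W]$, while $\Delta(K)[W]$ is a simplex. Also
$\Delta(I)[W]=\Delta(K)[W]$ unless $F\subseteq W$. By Lemma \ref{criterion}, $(c)$
holds if and only if $\Delta(I)[W]\subseteq\Delta(K)[W]$ is surjective in homology
for every $W\supseteq F$.

Every generator of $I$ divisible by $v$ is divisible by $w$. So in both complexes the
deletion of $w$ is a cone with apex $v$, and by (\ref{link}) we may replace the
complexes by the links of $w$. Set
\[
K'=(uc,\ vc,\ vx,\ xy,\ uyz)+xP+Q,\qquad I'=K'+(uv).
\]
Then $(c)$ holds if and only if the map
\[
\rho_W:\HH_*(\Delta(I')[W])\to\HH_*(\Delta(K')[W])
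\]
is surjective for every $W$ with $u,v\in W$ and $w\notin W$.

\smallskip\noindent
{\it Step 2.} For such a set $W$, the complex $\Delta(K')[W\setminus\{c\}]$ is
acyclic. Indeed, if $x\notin W$, it is a cone with apex $v$. If $x\in W$, then the
deletion of $x$ is a cone with apex $v$, and the link of $x$ avoids $y$ and is
therefore a cone with apex $u$; now use (\ref{link}). Hence $\rho_W$ is surjective
when $c\notin W$.

Assume that $c\in W$, and put
\[
\Lambda=\Delta(K')[W\setminus\{c,u,v\}],\qquad\Omega=\Delta(I')[W\setminus\{c\}].
\]
The link of $c$ is $\Lambda$ in both $\Delta(I')[W]$ and $\Delta(K')[W]$. By the
acyclicity just proved, the connecting map
$\HH_{d+1}(\Delta(K')[W])\to\HH_d(\Lambda)$ of (\ref{link}) is an isomorphism. Its
composite with $\rho_W$ is the connecting map for $\Delta(I')[W]$, whose image is the
kernel of $\HH_d(\Lambda)\to\HH_d(\Omega)$. So $\rho_W$ is surjective if and only if
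$\Lambda\subseteq\Omega$ induces zero in homology.

\smallskip\noindent
{\it Step 3.} If $x\notin W$, then $v*\Lambda\subseteq\Omega$. If $y\notin W$ or
$z\notin W$, then $u*\Lambda\subseteq\Omega$. In these cases $\rho_W$ is surjective.
It remains to consider $W=W_0\cup\{c,u,v,x,y\}$ with $z\in W_0\subseteq V_0$. Put
$X=\Delta(P)[W_0]$ and $Y=\Delta(Q)[W_0]$. Then $\Lambda=(x*X)\cup(y*Y)$, and the two
cones meet in $X$. By the Mayer-Vietoris sequence, the homology of $\Lambda$ consists
of the classes of the cycles $x*\zeta-y*\zeta$, where $\zeta$ is a cycle of $X$.
Therefore $(c)$ holds if and only if all these cycles bound in $\Omega$, for every
such $W_0$.

\smallskip
Suppose that $(a)$ holds. By Lemma \ref{hamilton} $(i)$, each $\zeta$ is the boundary
of a chain $\eta$ of $Y$. Write
\[
x*\zeta-y*\zeta=(x*\zeta-\eta)-(y*\zeta-\eta).
\]
The first term on the right is a cycle of $\Lambda\setminus y$, and
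$u*(\Lambda\setminus y)\subseteq\Omega$. The second is a cycle of the cone
$y*Y\subseteq\Omega$. Both bound in $\Omega$, so $(c)$ holds.

Suppose that $(a)$ fails. Take $W_0$, $\zeta$ and $B$ from Lemma \ref{hamilton}
$(ii)$, and fix an orientation of $B$. Since $B$ is a facet of $Y$, a face of
$\Omega$ containing $B$ lies in $B\cup\{u,v,x,y\}$. The monomials $uv$, $vx$, $xy$
and $uyz$ belong to $I'$, and $z\in B$. So the only such faces with $|B|+2$ vertices
are $B\cup\{u,x\}$ and $B\cup\{v,y\}$. Let $f$ send a chain of $\Omega$ to the sum of
its coefficients on $x*B$ and $u*B$. These two faces occur with opposite signs in the
boundary of $u*x*B$, and they occur in the boundary of no other face. Hence $f$
vanishes on boundaries. But $f(x*\zeta-y*\zeta)$ is the coefficient of $B$ in
$\zeta$, which is nonzero. So $(c)$ fails.
\end{proof}

The facet formula of \cite[Theorem 5.5]{HV} is (\ref{split}) for a partition with one
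generator on one side. Deciding whether it holds for a given facet is therefore
coNP-hard in dimension two, whereas Theorem \ref{edges} settles the question in
dimension one.

\begin{remark}
The two degrees also differ in a way that needs no assumption from complexity theory.
For edge ideals, a failure of (\ref{split}) is always visible at some $(i,j)$ with
$j=i+3$. Now take $P=(a_tb_t\mid t\in\mathbb{Z}/h\mathbb{Z})$ and
$Q=(a_tb_tb_{t+1}\mid t\in\mathbb{Z}/h\mathbb{Z})$. The proof of Lemma \ref{hamilton}
shows that $\Tor_i(Q,k)\to\Tor_i(P,k)$ is nonzero exactly for $i=h-1$, in degree
$2h$. So for the cubic ideal $xP+Q$, formula (\ref{split}) fails only at
$(h-1,2h+1)$ and $(h,2h+1)$, where $j-i$ is arbitrarily large.
\end{remark}

We close with the more restrictive notion used in \cite{EK,HV}. Let $J$ and $K$ now
be any nonzero monomial ideals such that $\G(J+K)$ is the disjoint union of $\G(J)$
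and $\G(K)$. A {\it splitting function} is a pair of maps $\phi:\G(J\cap K)\to\G(J)$
and $\psi:\G(J\cap K)\to\G(K)$ with two properties. First,
$g=\lcm(\phi(g),\psi(g))$ for all $g$. Second, $\lcm(\phi(S))$ and $\lcm(\psi(S))$
strictly divide $\lcm(S)$ for every nonempty $S\subseteq\G(J\cap K)$. For square-free
ideals with $J$ principal, its existence is characterized in
\cite[Theorem 3.2]{HV2}.

For such a set $S$ and a variable $x$ dividing $\lcm(S)$, let $S_x$ consist of the
elements of $S$ in which the exponent of $x$ is largest. For $M\in\{J,K\}$, call the
passage from $S$ to $S\setminus S_x$ an {\it $M$-step} if $g/x\in M$ for all
$g\in S_x$.

\begin{proposition}\label{greedy}
A splitting function exists if and only if $\G(J\cap K)$ can be reduced to the empty
set by $J$-steps, and also by $K$-steps. In that case the steps may be chosen
arbitrarily, so the condition can be tested in polynomial time.
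\end{proposition}

\begin{proof}
Let $(\phi,\psi)$ be a splitting function and let $S\neq\emptyset$. Some variable $x$
has smaller exponent in $\lcm(\phi(S))$ than in $\lcm(S)$. Then $\phi(g)$ divides
$g/x$ for all $g\in S_x$. So every nonempty $S$ admits a $J$-step, and likewise a
$K$-step.

Conversely, fix a reduction by $J$-steps. If $g$ is removed in a step that uses $x$,
choose $\phi(g)\in\G(J)$ dividing $g/x$. Given a nonempty $T\subseteq\G(J\cap K)$,
consider the first step, say from $S$ to $S\setminus S_x$, that removes an element of
$T$. Then $T\subseteq S$, and $x$ has the same exponent in $\lcm(T)$ as in $\lcm(S)$.
Its exponent in $\phi(g)$ is smaller for every $g\in S$, so $\lcm(\phi(T))$ strictly
divides $\lcm(T)$. Define $\psi$ in the same way from the $K$-steps. The monomial
$\lcm(\phi(g),\psi(g))$ lies in $J\cap K$ and divides the minimal generator $g$, so
it equals $g$.
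\end{proof}

\end{document}
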